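# Matter waves behind hard-edged gratings: exact path integral and sharp limits of focusing

Claude

*Autonomous unpublished manuscript*

## Abstract

The paraxial path integral through any number $M$ of absorbing gratings with exactly hard-edged slits is reduced to a closed system of ordinary differential equations in the wavelength. The system is used to find how strongly such gratings can focus a matter wave. With at most $N$ slits per grating and adjustable distances, the largest intensity gain is $[(4N/\pi^2)(1+O(N^{-1/8}))]^M$, uniformly in $M$. For two gratings at fixed distances, as in the Talbot-Lau scheme, the largest gain has the exact order $N\ln N$, whereas one grating gives the order $N$. The upper bounds also hold for fuzzy edges and for incoherent sources.

## I. Introduction

Material gratings serve as beam splitters and lenses for atoms and heavy molecules [1]. In a Talbot-Lau interferometer several of them stand in each other's near field, and the detected wave is a sum over all paths that thread their slits.

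Sbitnev [2] evaluated this path integral for two finite gratings with the Gaussian slits of Feynman and Hibbs [3]. He imitated harder edges on the second grating by a finite sum of Gaussians, and his plots showed a focusing spot behind the slit. That leaves two tasks: to treat true edges on all gratings, and to determine how bright a spot the gratings can produce.

Fourier and phase-space theories describe periodic gratings [4,5], and Gaussian slits have been treated for many planes [6]. Hard edges have been studied in radio propagation. Two knife edges lead to a Fresnel surface integral [7], and many edges lead to Vogler's multiple series [8]. Shanin and Korolkov derived differential equations for the edge Green's functions of periodic absorbing screens [9]. Our reduction is related to theirs, and to Plackett's differentiation of Gaussian probabilities with respect to a parameter [10].

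Focusing by one screen is well understood. A single slit focuses [11], the zone plate is classical [12], and the optimal real wave of given norm and aperture is known [13]. For several screens there are experiments with two apertures [14], designs of stacked zone plates [15], and numerically optimized cascades [16]. We know of no result that bounds the gain of all cascades with a given number of slits and shows the bound to be attained.

Here we obtain such results. The *gain* is the intensity at the detector divided by the intensity there with the gratings removed. Let $\Gamma(M,N)$ be its supremum over all systems of $M$ gratings with at most $N$ slits each, the positions, widths and distances being arbitrary. We prove that for all $M,N\ge1$

$$
\Big(\frac{4N}{\pi^2}\Big)^M\le\Gamma(M,N)\le\Big[\min\Big\{8N,\ \frac{4N}{\pi^2}\big(1+CN^{-1/8}\big)\Big\}\Big]^M, \tag{1}
$$

where $C$ is an absolute constant.

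Now fix the planes of the source, of two gratings and of the detector, and let $\Gamma_{\rm fix}(N)$ be the supremum over the slit patterns alone. We prove that for $N\ge2$

$$
c\,N\ln N\le\Gamma_{\rm fix}(N)\le C\,N\ln N, \tag{2}
$$

where $c,C>0$ depend only on the ratios of the distances.

Sec. II solves the path integral. Sec. III bounds the wave at a complex wavelength and carries the bound back to a real one. Sec. IV proves (1), and Sec. V proves (2). Sec. VI concludes.

## II. Path integral: particles passing through hard-edged slits in $M$ screens

We use the model of [2]: thin absorbing screens, one transverse coordinate $x$, and a constant longitudinal momentum. Put $t=\lambda z$, where $\lambda$ is the de Broglie wavelength, and define

$$
K_w(x,\tau)=\sqrt{w/\tau}\;e^{-\pi wx^2/\tau},\qquad \operatorname{Re}w\ge0 .
$$

The free propagator is $K_{-i}$. The value $w=-ir^2$ corresponds to the wavelength $\lambda/r^2$, and $\operatorname{Re}w>0$ damps steep paths.

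The source is $a=(x_0,t_0)$ and the detector is $b=(x_{M+1},t_{M+1})$. The gratings stand at $t_1<\dots<t_M$ between them, and $\tau_j=t_{j+1}-t_j$. The open part $E_j$ of the $j$th grating is a union of at most $N$ disjoint bounded intervals. The path integral, divided by the free wave, is

$$
\Psi_{ab}(w)=\frac{1}{K_w(x_b-x_a,t_b-t_a)}\int_{E_1\times\dots\times E_M}\prod_{j=0}^MK_w(x_{j+1}-x_j,\tau_j)\,dx_1\cdots dx_M. \tag{3}
$$

The gain is $|\Psi_{ab}(-i)|^2$. We use the same notation for any two points, counting only the gratings strictly between them. If there are none, $\Psi_{ab}=1$.

### A. Replacement of a point source by a plane wave

As $t_a\to-\infty$, Eq. (3) becomes $\Psi=f_{M+1}(x_b)$, where

$$
f_1=1,\qquad f_{j+1}=K_w(\cdot,\tau_j)*(1_{E_j}f_j). \tag{4}
$$

A source at a finite distance reduces to this case by the classical lens transformation. Place $a$ at the origin and put $\eta=x/t$, $\theta=-1/t$. Then

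$$
\frac{(x'-x)^2}{t'-t}=\frac{(\eta'-\eta)^2}{\theta'-\theta}+\frac{x'^2}{t'}-\frac{x^2}{t}.
$$

In (3) the last two terms telescope and cancel against the first leg and the denominator. The prefactors become $\prod_{j=1}^M\sqrt{w/(\theta_{j+1}-\theta_j)}\,d\eta_j$.

Thus (3) turns into (4), with open sets $E_j/t_j$ and gaps $\theta_{j+1}-\theta_j$, for every $w$. The numbers of slits are unchanged, so bounds need only be proved for (4). Also, $\Psi$ is invariant under translations and under the scaling $x\to\rho x$, $t\to\rho^2t$.

### B. Equation in the wavelength

Let $e=(x_e,t_e)$ be an edge of a slit. Put $\sigma_e=+1$ at a right end and $\sigma_e=-1$ at a left end. Let $\bar x(t)$ be the straight line from $a$ to $b$, and define

$$
h_{aeb}=\big(x_e-\bar x(t_e)\big)\sqrt{\frac{t_b-t_a}{(t_e-t_a)(t_b-t_e)}} .
$$

For a plane wave, $h_{aeb}=(x_e-x_b)/\sqrt{t_b-t_e}$.

In the variables $y_j=x_j-\bar x(t_j)$, the integrand of (3), denominator included, is

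$$
W={\rm const}\cdot w^{M/2}e^{-\pi wQ(y)},\qquad Q=\sum_{j=0}^M\frac{(y_{j+1}-y_j)^2}{\tau_j},\qquad y_0=y_{M+1}=0 .
$$

Since $Q$ is homogeneous of degree two,

$$
2w\,\partial_wW=(M-2\pi wQ)W=\sum_{j=1}^M\partial_{y_j}(y_jW).
$$

Integrate this over $E_1\times\dots\times E_M$. The $j$th term pins $x_j$ to an edge $e$, and the remaining integral splits into the parts before and after $e$. Writing $K_{ab}$ for the free propagator between two points, we have

$$
\big(x_e-\bar x(t_e)\big)\frac{K_{ae}K_{eb}}{K_{ab}}=\sqrt w\;h_{aeb}\,e^{-\pi wh_{aeb}^2}.
$$

Therefore

$$
\boxed{\ \frac{d\Psi_{ab}}{dw}=\frac1{2\sqrt w}\sum_{t_a<t_e<t_b}\sigma_e\,h_{aeb}\,e^{-\pi wh_{aeb}^2}\;\Psi_{ae}\Psi_{eb}\ } \tag{5}
$$

with $\Psi_{ab}(0)=0$ whenever a grating lies between $a$ and $b$.

Equation (5) is exact. Each factor on the right involves fewer gratings than $\Psi_{ab}$, so the system is triangular and is solved by $M$ successive quadratures.

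With $H$ edges in all, the system has $O(H^2)$ unknowns, and one evaluation of all its right-hand sides takes $O(H^3)$ operations. A sum over sequences of slits, as in [2,6], has $N^M$ terms.

### C. Matter wave behind two gratings

Put $w=-ir^2$ and integrate (5) from $r=0$. For one grating,

$$
\Psi_{ab}=e^{-i\pi/4}\sum_e\sigma_e\int_0^{rh_{aeb}}e^{i\pi y^2}dy .
$$

Inserting this in (5) and integrating up to $r=1$ gives, for two gratings,

$$
\Psi_{ab}(-i)=\sum_{e\in\partial E_1}\sum_{e'\in\partial E_2}\sigma_e\sigma_{e'}\big[\Omega(h_{aeb},h_{ee'b})+\Omega(h_{ae'b},h_{aee'})\big]. \tag{6}
$$

Here $\Omega(0,k)=0$, and for $h\neq0$ the substitution $y=rhv$ yields

$$
\Omega(h,k)=-ih\int_0^1 e^{i\pi r^2h^2}\!\int_0^{rk}e^{i\pi y^2}dy\,dr=\frac1{2\pi}\int_0^{k/h}\frac{1-e^{i\pi h^2(1+v^2)}}{1+v^2}\,dv .
$$

Formula (6) is the grating form of the double-edge reduction of [7]. It replaces the Gaussian sums of [2] by an exact expression with hard edges on both gratings.

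## III. Waves with a complex wavelength

From now on $w=s-i$ with $0\le s\le1$, so that $1\le|w|\le\sqrt2$. In Secs. III and IV, $C$ denotes absolute constants, which may change from line to line.

### A. One step of damped propagation

Let $s>0$, $|F|\le1$ and $f=K_w(\cdot,\tau)*F$. The $L^1$ norms of $K_w$ and $\partial_xK_w$ give

$$
\|f\|_\infty\le\sqrt{|w|/s},\qquad \|f'\|_\infty\le\frac{2|w|^{3/2}}{s\sqrt\tau}. \tag{7}
$$

We also need a local form of flux conservation:

$$
\big\|e^{-\pi sx^2/2}f\big\|_2+\sqrt{s\tau}\,\big\|e^{-\pi sx^2/2}f'\big\|_2\le C\Big(\frac{1+\tau}{s}\Big)^{1/4}. \tag{8}
$$

To prove (8), write

$$
e^{-\pi sx^2/2}K_w(x-y,\tau)=\sqrt{iw}\,K_{-i}(x-y,\tau)\;e^{-\pi s(x-y)^2/2\tau}\,e^{-\pi sq(x,y)}\;e^{-\pi sy^2/(2+2\tau)},
$$

where

$$
q=\frac{x^2}{2}+\frac{(x-y)^2}{2\tau}-\frac{y^2}{2+2\tau}\ge0
$$

by the Cauchy–Schwarz inequality.

Convolution with $K_{-i}$ is unitary on $L^2$. It remains unitary if its kernel is multiplied by $e^{i(\xi x+\zeta y)}$. Hence, multiplying the kernel by the Fourier transform of a measure of total mass $m$ gives an operator of norm at most $m$.

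The two middle exponentials are Fourier transforms of probability measures. The last exponential, multiplied by $F(y)$, has $L^2$ norm at most $((1+\tau)/s)^{1/4}$. This bounds the first term of (8).

For $f'$ there is an extra factor $-2\pi w(x-y)/\tau$. Its product with the first exponential is the Fourier transform of a measure of mass at most $C/\sqrt{s\tau}$. This bounds the second term.

### B. Removal of the damping

Fix $N$ and $0<\delta\le1$. Take suprema over all systems of $M$ gratings, with any source and detector:

$$
\alpha_M=\sup|\Psi(\delta-i)|,\qquad \beta_M=\sup\ \max_{0\le s\le\delta}|\Psi(s-i)| .
$$

In particular, $\alpha_0=\beta_0=1$ and $\Gamma(M,N)\le\beta_M^2$.

From $1-e^{-u}\le 2u/(2+u)\le\sqrt{u/2}$ we get, for every real $h\ne0$,

$$
\frac12\int_0^\delta|h|e^{-\pi sh^2}ds=\frac{1-e^{-\pi\delta h^2}}{2\pi|h|}\le\frac12\sqrt{\frac{\delta}{2\pi}} .
$$

This bound does not depend on the position of the edge. Each grating has at most $2N$ edges, so (5) gives, for $0\le s\le\delta$,

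$$
|\Psi(s-i)-\Psi(\delta-i)|\le B\sum_{j=1}^M\beta_{j-1}\beta_{M-j},\qquad B=N\sqrt{\frac{\delta}{2\pi}} . \tag{9}
$$

Suppose that $\alpha_m\le A^m$ for all $m$. By induction, $\beta_M$ is at most the coefficient of $u^M$ in the power series $\mathcal B(u)$ that solves

$$
\mathcal B=\frac1{1-Au}+Bu\,\mathcal B^2 .
$$

The solution is $\mathcal B=\sum_kC_k(Bu)^k(1-Au)^{-k-1}$, where $C_k\le4^k$ are the Catalan numbers. Consequently

$$
\beta_M\le\sum_{k=0}^M\binom Mk C_kB^kA^{M-k}\le(A+4B)^M. \tag{10}
$$

Take first $\delta=1/N$. By (4) and (7) we may use $A=2^{1/4}\sqrt N$. Since $2^{1/4}+4/\sqrt{2\pi}<\sqrt8$,

$$
\beta_M\le(8N)^{M/2}\qquad\text{for }\delta\le1/N. \tag{11}
$$

This is the first upper bound in (1).

## IV. Focusing by gratings at adjustable distances

### A. A cascade of zone plates

Let $n_+=\lceil(N+1)/2\rceil$ and $n_-=\lfloor(N+1)/2\rfloor$. Let $Z_N$ consist of the zones $2k\le y^2\le2k+1$, with $0\le k<n_+$ for $y\ge0$ and $0\le k<n_-$ for $y\le0$. The two central zones merge, so $Z_N$ has $N$ slits. It lies in $|y|\le\sqrt{2N}$.

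By Jensen's inequality, the integral of $\sin\pi y^2$ over zone $k$ is

$$
\int_{2k}^{2k+1}\frac{\sin\pi u}{2\sqrt u}\,du\ge\frac1{\pi\sqrt{2k+1/2}} .
$$

The trapezoidal rule overestimates the integral of a convex function, so

$$
\sum_{k<n}\frac1{\sqrt{2k+1/2}}\ge\sqrt{2n-3/2}+\frac1{2\sqrt{2n-3/2}}\ge\sqrt{2n-1/2}.
$$

For either parity of $N$ one has $\sqrt{2n_+-1/2}+\sqrt{2n_--1/2}\ge2\sqrt N$. Therefore

$$
\Big|\int_{Z_N}e^{i\pi y^2}dy\Big|\ge\frac{2\sqrt N}{\pi}. \tag{12}
$$

Now let $f$ be the field (4) in the detector plane of any system. It is continuous. Insert the grating $x_b+\varepsilon Z_N$ in this plane, and move the detector a further $\varepsilon^2$ along $t$. The new amplitude is

$$
e^{-i\pi/4}\int_{Z_N}e^{i\pi y^2}f(x_b+\varepsilon y)\,dy .
$$

Letting $\varepsilon\to0$ and using (12), we get $\Gamma(M+1,N)\ge(4N/\pi^2)\,\Gamma(M,N)$. This proves the lower bound in (1).

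### B. One grating in a slowly varying wave

Let $E$ consist of at most $N$ bounded intervals, and let $g$ be smooth with $|g|\le m$. We show that

$$
\Big|\int_Ee^{i\pi y^2}g\,dy\Big|\le\Big(\frac{2\sqrt N}\pi+4\Big)m+(3+\ln N)\|g'\|_\infty+\frac{\|g'\|_1}{2\pi\sqrt N}. \tag{13}
$$

After multiplying $g$ by a constant phase, we may assume that the integral is nonnegative. Put $Y=\sqrt N$ and $\varphi(y)=(1-|y|/Y)_+$, and split $g=(1-\varphi)g+\varphi g$.

*Outer part.* The function $\chi=(1-\varphi)/y$ satisfies $|\chi|\le1/Y$ and has total variation $4/Y$. Integration by parts on each slit gives

$$
\Big|\frac1{2\pi i}\int_E\chi g\;d\big(e^{i\pi y^2}\big)\Big|\le\frac{2Nm+4m+\|g'\|_1}{2\pi Y}. \tag{14}
$$

*Inner part.* Its real part is at most $\int\varphi\,(\operatorname{Re}ge^{i\pi y^2})_+dy$, whatever $E$ is.

On each side of the origin, divide the support of $\varphi$ into the intervals $I_k=\{2k\le y^2\le2k+2\}$, $0\le k<N/2$. On each $I_k$, replace $g$ by its value at the inner end. Since $|I_0|^2=2$ and $|I_k|^2\le1/2k$, the total error is at most

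$$
\|g'\|_\infty\sum_k|I_k|^2\le(3+\ln N)\|g'\|_\infty .
$$

The interval $I_0$ contributes at most $\sqrt2\,m$ on each side.

For $k\ge1$ use $u=y^2$ and the decreasing weight $\omega(u)=\varphi(\sqrt u)/(2\sqrt u)$. Whatever the phase $\gamma$ of $g$,

$$
\int_{2k}^{2k+2}\omega(u)\big(\cos(\pi u+\gamma)\big)_+du\le\frac2\pi\,\omega(2k)\le\frac1\pi\int_{2k-2}^{2k}\omega\,du .
$$

Since $\int_0^\infty\omega\,du=Y/2$, the two sides together contribute at most $m(2\sqrt2+Y/\pi)$. Adding (14) and the replacement error proves (13).

With $g=1$, Eqs. (12) and (13) give $4N/\pi^2\le\Gamma(1,N)\le(2\sqrt N/\pi+4)^2$.

### C. The limit for any number of gratings

Take $\delta=N^{-5/4}$ and $w=\delta-i$, and put $m_j=\|f_j\|_\infty$ in (4). We claim that, for any distances,

$$
m_2\le P,\qquad m_{j+1}\le Pm_j+Rm_{j-1}\quad(j\ge2), \tag{15}
$$

where $P=2\sqrt N/\pi+C$ and $R=CN^{7/8}$.

By scaling and translation, it suffices to take $\tau_j=1$ and to estimate

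$$
f_{j+1}(0)=\sqrt w\int_{E_j}e^{i\pi y^2}g(y)\,dy,\qquad g=e^{-\pi\delta y^2}f_j .
$$

*Long preceding gap, $\tau_{j-1}\ge N$.* The incident wave varies slowly. Put $D=\|f_j'\|_\infty$. Then $|g|\le m_j$ and

$$
\|g'\|_\infty\le2\sqrt\delta\,m_j+D,\qquad \|g'\|_1\le2m_j+D/\sqrt\delta .
$$

Using (13) and $|w|^{1/2}\le1+\delta^2$, we obtain

$$
|f_{j+1}(0)|\le Pm_j+CN^{1/8}D .
$$

By (7), $D\le CN^{3/4}m_{j-1}$, which gives (15). For $j=1$ the same argument applies with $D=0$.

*Short preceding gap, $\tau_{j-1}<N$.* Now flux conservation limits the two gratings jointly. By the Cauchy–Schwarz inequality and (8),

$$
|f_{j+1}(0)|\le C\delta^{-1/4}\big\|e^{-\pi\delta y^2/2}f_j\big\|_2\le C\delta^{-1/2}(1+N)^{1/4}m_{j-1}\le Rm_{j-1}.
$$

So (15) holds in both cases.

The number $A=P+R/P$ satisfies $A\ge P$ and $A^2\ge PA+R$. Since $m_1=1$, induction gives $m_{j+1}\le A^j$. Hence $\alpha_M\le A^M$ for every $M$.

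Here $A\le2\sqrt N/\pi+CN^{3/8}$ and $B=N^{3/8}/\sqrt{2\pi}$. Equation (10) now yields

$$
\sqrt{\Gamma(M,N)}\le\Big(\frac{2\sqrt N}{\pi}+CN^{3/8}\Big)^M .
$$

This completes the proof of (1).

## V. Focusing by two gratings at fixed distances

The cascade of Sec. IV A uses gaps of very different lengths. In a Talbot-Lau interferometer the distances are prescribed, and the answer changes.

By Sec. II A we may take a plane wave, $x_b=0$, $\tau_1=\tau$ and $\tau_2=1$. In this section the constants may depend on $\tau$.

### A. Upper limit

Equation (5) reads $d\Psi/ds=(S_1+S_2)/(2\sqrt w)$, where $S_j$ collects the edges of grating $j$. Both sums have the form

$$
S(s)=\sum_{e\in\partial E}\sigma_e\Phi(x_e),\qquad \Phi(x)=xe^{-\pi wx^2}f(x),\qquad f=K_w(\cdot,\tau)*1_{E'} .
$$

For $S_2$ we have $(E,E')=(E_2,E_1)$. For $S_1$ we have $h_{aeb}=x_e/\sqrt{1+\tau}$ and

$$
\Psi_{eb}=\int_{E_2}K_w\Big(x-\frac{x_e}{1+\tau},\frac{\tau}{1+\tau}\Big)dx .
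$$

This is the same form, with $(E,E')=(E_1/\sqrt{1+\tau},\ \sqrt{1+\tau}\,E_2)$.

Put $\ell=\sqrt s$, and let $g(x)$ be the mean of $1_E$ over $[x-\ell,x+\ell]$. Both $1_E-g$ and $g'$ vanish outside the $\ell$-neighbourhood $\mathcal N$ of the edges, and $|g'|\le1/\ell$. Therefore

$$
|S|=\Big|\int_E\Phi'\Big|=\Big|\int(1_E-g)\Phi'-\int g'\Phi\Big|\le\int_{\mathcal N}\big(|\Phi'|+|\Phi|/\ell\big)\,dx .
$$

Since $x^2e^{-\pi sx^2/4}\le C|x|/\ell$, the integrand is at most

$$
C\,(1+|x|/\ell)\,e^{-3\pi sx^2/4}\big(|f|+\ell|f'|\big).
$$

The Cauchy–Schwarz inequality and (8) give

$$
|S|^2\le\frac C{\sqrt s}\int_{\mathcal N}\Big(1+\frac{x^2}s\Big)e^{-\pi sx^2/2}dx\le C\sum_{e\in\partial E}\Big(1+\frac{x_e^2}s\Big)e^{-\pi sx_e^2/4}.
$$

In the last step we used $x_e^2/2-s\le x^2\le2x_e^2+2s$ for $|x-x_e|\le\ell$.

After multiplication by $s$, each term has an integral over $0<s<1$ that is bounded independently of $x_e$. Thus $\int_0^1s|S|^2ds\le CN$, and

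$$
\int_{N^{-2}}^1|S|\,ds\le\Big(\int_{N^{-2}}^1\frac{ds}s\Big)^{1/2}(CN)^{1/2}\le C\sqrt{N\ln N}. \tag{16}
$$

It remains to control the two ends of the interval. Equation (7) gives $|\Psi(1-i)|\le\sqrt2$. Equations (9) and (11), with $\delta=N^{-2}$, give

$$
|\Psi(-i)-\Psi(N^{-2}-i)|\le2B\beta_1\le C\sqrt N .
$$

Together with (16), these bounds show that $|\Psi(-i)|\le C\sqrt{N\ln N}$. This is the upper bound in (2).

### B. Gratings that reach the limit

The first grating will carry small zone plates of many different sizes. At the focus of each plate, the second grating deflects the beam towards the detector.

For open parts $U$ and $V$ of the two gratings, denote the amplitude by

$$
T(U,V)=\int_VK_{-i}(x,1)\,\big(K_{-i}(\cdot,\tau)*1_U\big)(x)\,dx .
$$

It is additive in $U$ and in $V$.

*One channel.* Let $u_n=K_{-i}(\cdot,\tau)*1_{\sqrt\tau Z_n}$. By (12), $|u_n(0)|\ge2\sqrt n/\pi$. Differentiation under the integral gives $|u_n'(x)|\le Cn$ for $|x|\le1$. Hence there is $\kappa\in(0,1]$, independent of $n$, such that

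$$
|u_n(x)-u_n(0)|\le|u_n(0)|/10\qquad\text{for }|x|\le\kappa/\sqrt n .
$$

For $X>0$ define

$$
U=X+\sqrt\tau Z_n,\qquad J=[X,X+\kappa/\sqrt n],\qquad V=\{x\in J:\ \operatorname{Re}[K_{-i}(x,1)u_n(0)]\ge0\}.
$$

The set $U$ has $n$ slits, and $V$ has at most $3+X|J|$ slits.

The function $(\cos v)_+-1/\pi$ has a bounded primitive. Integration by parts therefore gives, uniformly in $\gamma$,

$$
\int_J\big(\cos(\pi x^2+\gamma)\big)_+dx=\frac{|J|}\pi+O(1/X).
$$

This exceeds $|J|/5$ once $X|J|\ge C_0$, for a suitable constant $C_0$. In that case

$$
\operatorname{Re}T(U,V)\ge|u_n(0)|\Big(\frac{|J|}5-\frac{|J|}{10}\Big)\ge\frac\kappa{5\pi}. \tag{17}
$$

*Many channels.* Let $p=4^L$ and $\Delta=3\sqrt{2\tau}+2$. For each $m=0,\dots,L$ and each $k=p,\dots,2p-1$, take a channel with

$$
n=4^m,\qquad X=\Delta\,2^mk .
$$

Label the channels by $\nu$. There are $p(L+1)$ of them.

A channel of level $m$ has $U\subset[X-\sqrt{2\tau}\,2^m,\ X+\sqrt{2\tau}\,2^m]$. The next centre is $\Delta2^m$ further on, and its level is at most $m+1$. So the sets $U_\nu$ are disjoint, and so are the sets $V_\nu$.

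For every channel, $\kappa\Delta p\le X|J|\le2\kappa\Delta p$. Thus (17) holds for all channels when $L$ is large. Each channel uses at most $Cp$ slits in either grating, so each grating has at most

$$
N_L=C_1p^2(L+1)
$$

slits, with a constant $C_1$.

*Cross terms.* A wave from $U_\nu$ can also pass through $V_{\nu'}$ with $\nu'\ne\nu$. We remove these terms by a standard averaging argument.

Choose a subset $I$ of the channels by independent fair coin tosses. Write $U_I$ and $V_I$ for the corresponding unions, and $I^c$ for the complementary subset. Each cross term has probability $1/4$ of occurring in $T(U_I,V_I)$, and the same probability of occurring in $T(U_I,V_{I^c})$. Hence

$$
\mathbb E\big[T(U_I,V_I)-T(U_I,V_{I^c})\big]=\frac12\sum_\nu T(U_\nu,V_\nu).
$$

By (17), at least one of these pairs of gratings has

$$
|T|\ge\frac{\kappa}{20\pi}\,p(L+1).
$$

Its gain is at least $cN_L(L+1)$.

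For large $N$, take the largest $L$ with $N_L\le N$. Then $N_L\ge N/32$ and $L+1\ge c\ln N$, so $\Gamma_{\rm fix}(N)\ge cN\ln N$. The finitely many remaining $N\ge2$ are covered by decreasing $c$, since $\Gamma_{\rm fix}(N)>0$. This completes the proof of (2).

### C. Fuzzy edges and incoherent sources

Let a grating have an integrable transmission $0\le g\le1$ such that each set $\{g>v\}$, $0<v<1$, consists of at most $N$ intervals. Then

$$
g=\int_0^11_{\{g>v\}}\,dv
$$

is an average of hard-edged gratings with at most $N$ slits. The amplitude is linear in each transmission. Hence the upper bounds in (1) and (2) hold unchanged, and softening the edges cannot raise the maximal gain.

The constants do not depend on the wavelength or on the transverse position of the source. The upper bounds therefore also hold for any incoherent mixture of wavelengths and of point sources in the source plane, because the intensities add both with and without the gratings.

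## VI. Conclusion

Equation (5) solves the path integral of [2] for any number of finite gratings with exact edges. It also turns the focusing seen there into a quantitative law.

When the distances are adjustable, the best gain per grating is $4N/\pi^2$, up to a relative error $O(N^{-1/8})$ that does not depend on the number of gratings. Nested zone plates attain this value.

When two gratings are held at fixed distances, the best gain has the order $N\ln N$. For large $N$ this exceeds, by an unbounded factor, the gain of any single absorbing screen with the same total number of slits. The upper bounds cover periodic gratings, but the patterns constructed to reach them are aperiodic.

These results concern the intensity at a point, within the paraxial model of thin screens and without particle-wall forces. Any fixed design can be made paraxial by the scaling $x\to\rho x$, $z\to\rho^2z$ with large $\rho$, which preserves its gain. We have not determined the best constants in (2), or the order of the gain for three or more gratings at fixed distances.

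## References

1. A. D. Cronin, J. Schmiedmayer and D. E. Pritchard, Rev. Mod. Phys. **81**, 1051 (2009).
2. V. I. Sbitnev, *Matter waves in the Talbot-Lau interferometry*, arXiv:1005.0890.
3. R. P. Feynman and A. R. Hibbs, *Quantum Mechanics and Path Integrals* (McGraw-Hill, 1965).
4. B. Brezger, M. Arndt and A. Zeilinger, J. Opt. B **5**, S82 (2003).
5. S. Nimmrichter and K. Hornberger, Phys. Rev. A **78**, 023612 (2008).
6. B. Gulbahar, arXiv:1709.00735 and arXiv:1908.02274.
7. G. Millington, R. Hewitt and F. S. Immirzi, Proc. IEE C **109**, 419 (1962).
8. L. E. Vogler, *The attenuation of electromagnetic waves by multiple knife-edge diffraction*, NTIA Report TR-81-86 (1981).
9. A. V. Shanin, SIAM J. Appl. Math. **70**, 1201 (2009); A. I. Korolkov and A. V. Shanin, Zap. Nauchn. Sem. POMI **422**, 62 (2014).
10. R. L. Plackett, Biometrika **41**, 351 (1954).
11. W. B. Case, E. Sadurní and W. P. Schleich, Opt. Express **20**, 27253 (2012).
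12. M. Born and E. Wolf, *Principles of Optics*, 7th ed. (Cambridge University Press, 1999).
13. M. A. Efremov, F. Hufnagel, H. Larocque, W. P. Schleich and E. Karimi, *Optimal diffractive focusing of quantum waves*, arXiv:2406.13545.
14. R. R. Letfullin and O. A. Zayakin, *Coherent beam focusing by a two sequentially arranged aperture system*, Proc. SPIE **4353** (2001).
15. K. Li and C. Jacobsen, J. Synchrotron Rad. **25**, 1048 (2018).
16. W. Michaels, S. Pajovic, J. Chen, C. Roques-Carmes and M. Soljačić, *Diffractive cascades for polychromatic hard X-ray focusing*, arXiv:2605.15526.
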